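\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uB}{u^{\mathrm{B}}}
\newcommand{\uZD}{u^{\mathrm{ZD}}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\De}{\Delta_{\mathrm{e}}}
\newcommand{\Do}{\Delta_{\mathrm{o}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Benjamin-Ono equation in the zero-dispersion limit:\\ a short proof of the multi-phase asymptotics}
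\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blackstone, Gassot, G\'erard, and Miller proved that, for rational initial data, the solution of the Benjamin-Ono equation with dispersion parameter $\epsilon$ is within $\OO(\epsilon)$ of an explicit modulated multi-phase wave, locally uniformly off a discriminant locus. A short proof of this theorem is given. It starts from G\'erard's explicit formula and uses Cauchy's estimates near one circle and stationary phase on the real line. No steepest descent contours have to be constructed. Only the real caustics need to be excluded, and a separate final section removes the assumption that the initial data are rational.
\end{abstract}

\noindent\textbf{Key words.} Benjamin-Ono equation, zero-dispersion limit, stationary phase.

\noindent\textbf{AMS subject classifications.} 35C20, 35Q51, 41A60.

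\section{Introduction}

\subsection{Background: dispersive regularization of the Burgers equation}
Smooth solutions of the inviscid Burgers equation $\uB_t+2\uB\uB_x=0$ generally break in finite time, after which the method of characteristics gives several values $\uB_0<\cdots<\uB_{2J}$ at one point. If a small dispersive term is added, the region where $J>0$ fills with fast oscillations, known as a dispersive shock wave. Whitham's theory \cite{Whitham} describes such oscillations formally as a slowly modulated exact wave. For the Korteweg-de Vries equation, this picture was developed through inverse scattering by Lax and Levermore \cite{LL}, Venakides \cite{Ven}, and Deift, Venakides, and Zhou \cite{DVZ}.

\subsection{The Benjamin-Ono equation}
This paper concerns the initial-value problem
\begin{equation}\label{eq:BO}
u_t+(u^2)_x=\epsilon\,\partial_x|D_x|u,\qquad u(0,x;\epsilon)=u_0(x),\qquad x\in\R,\quad\epsilon>0,
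\end{equation}
where $|D_x|$ has symbol $|\xi|$. Dobrokhotov and Krichever \cite{DK} constructed its multi-phase solutions and derived their modulation equations. The weak limit of $u$ as $\epsilon\to0$ is the alternating sum $\bar u:=\sum_{k=0}^{2J}(-1)^k\uB_k$. This was found by Miller and Xu \cite{MX}, and G\'erard \cite{G24} proved it for general data from his explicit solution formula \cite{G23}.

The oscillations themselves were resolved by Blackstone, Gassot, G\'erard, and Miller \cite{BGGM} for rational data
\begin{equation}\label{eq:rational}
u_0(x)=\sum_{n=1}^N\left(\frac{c_n}{x-p_n}+\frac{c_n^*}{x-p_n^*}\right),
\end{equation}
with $c_n\neq0$ and distinct poles $p_n$ in the upper half-plane $\C_+$. Their proof starts from a formula \cite{Rational} for $u$ in terms of two $(N+1)\times(N+1)$ determinants of contour integrals. The main difficulty is to find contours suited to the method of steepest descent. They do this by studying the trajectories of a quadratic differential, extracting a tree from its Stokes graph by an induction with many cases, and perturbing away from degenerate configurations \cite[Sections 4--5]{BGGM}. The resulting determinants are then reduced to size $J\times J$ \cite[Section 6]{BGGM}. We know of no other proof. See \cite{BMM} for the behavior near caustics and \cite{Survey} for a recent survey.

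\subsection{Main result: strong zero-dispersion asymptotics}
We first recall the profile defined in \cite{BGGM}. For $t>0$ and $x\in\R$, set
\begin{equation}
q(y):=y-x+2tu_0(y),\qquad h(y):=\frac{(y-x)^2}{4t}+\int_0^yu_0(s)\,\dd s,
\end{equation}
so that $q=2th'$. The \emph{caustic locus} $\mathcal{C}$ is the set of $(t,x)$ for which $q$ has a multiple real zero. For rational $u_0$, the \emph{discriminant locus} $\mathcal{D}\supset\mathcal{C}$ is the set where $q$ has a multiple zero in $\C$. Off $\mathcal{C}$, label the real zeros $y_0>y_1>\cdots>y_{2J}$. Then $q'(y_k)$ has the sign $(-1)^k$, and the branches of the Burgers solution are
\begin{equation}\label{eq:branches}
\uB_k:=u_0(y_k)=\frac{x-y_k}{2t},\qquad k=0,\dots,2J.
\end{equation}
For $y\in\R$, define
\begin{equation}\label{eq:Phi}
\Delta(y):=\prod_{k=0}^{2J}(y-y_k),\qquad g(y):=\frac{q(y)}{\Delta(y)}>0,\qquad \Phi(y):=-J\frac{\pi}{2}-\mathcal{H}[\ln g](y),
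\end{equation}
where $\mathcal{H}[b](y):=\frac1{2\pi}\int_0^\infty(b(y+s)-b(y-s))\,\dd s/s$. For $j=1,\dots,J$, the phases and phase corrections are
\begin{equation}\label{eq:phases}
\theta_j:=h(y_{2j-1})-h(y_{2j}),\qquad \varphi_j:=\frac\pi2+\Phi(y_{2j-1})-\Phi(y_{2j}),
\end{equation}
and $\gamma_j:=|\gamma_j|\ee^{\ii\varphi_j}$, where
\begin{equation}\label{eq:gamma}
|\gamma_j|^2:=-\frac{\prod_{0\le i\le J,\,i\ne j}(\uB_{2j}-\uB_{2i})\cdot\prod_{1\le k\le J,\,k\ne j}(\uB_{2j-1}-\uB_{2k-1})}{\prod_{0\le i\le J}(\uB_{2j-1}-\uB_{2i})\cdot\prod_{1\le k\le J}(\uB_{2j}-\uB_{2k-1})}.
\end{equation}

\begin{definition}[Zero-dispersion profile \cite{BGGM}]
If $J=0$, then $\uZD:=\uB_0$. If $J\geq1$, then
\begin{equation}\label{eq:uZD}
\uZD(t,x;\epsilon):=\uB_0+\sum_{j=1}^J(\uB_{2j-1}-\uB_{2j})-2\epsilon\Im\left(\frac{\partial}{\partial x}\log\det\M\right),
\end{equation}
where $\M$ is the $J\times J$ matrix with entries
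\begin{equation}\label{eq:M}
M_{jk}:=\gamma_j\ee^{\ii\theta_j/\epsilon}\delta_{jk}+\frac{1}{\uB_{2j-1}-\uB_{2k}}.
\end{equation}
\end{definition}

\begin{theorem}[Strong zero-dispersion asymptotics]\label{thm:main}
Let $u_0$ have the form \eqref{eq:rational}. As $\epsilon\to0$,
\begin{equation}\label{eq:main}
u(t,x;\epsilon)=\uZD(t,x;\epsilon)+\OO(\epsilon),
\end{equation}
uniformly on compact subsets of $\{(t,x):t>0\}\setminus\mathcal{C}$.
\end{theorem}

With the larger set $\mathcal{D}$ in place of $\mathcal{C}$, this is the main theorem of \cite{BGGM}. The compact sets may also reach $t=0$; see Remark~\ref{rem:t0}. The new proof makes little use of rationality, and a change in one step gives the following extension, which is left open in \cite[Section 1.3]{BGGM}.

\begin{theorem}[Smooth initial data]\label{thm:smooth}
The conclusion of Theorem~\ref{thm:main} holds for every real-valued $u_0\in H^\infty:=\bigcap_{s\ge0}H^s(\R)$.
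\end{theorem}

\subsection{Plan of the paper}
In Section~\ref{sec:ode}, the explicit formula is written as an equation $qf+\OO(\epsilon)f'\approx r$ for a function $f$ holomorphic in $\C_+$. The right-hand side $r$ is an unknown rational function, and $r(\infty)$ determines $u$. We do not solve for $r$ exactly. Instead, we let $\Lambda$ measure its size and show that $r$ satisfies $N+1$ explicit linear conditions up to errors $\OO(\epsilon\Lambda)$. The non-real zeros of $q$ give $N-J$ conditions (Section~\ref{sec:complex}), and the real zeros give $J+1$ (Section~\ref{sec:real}). In Section~\ref{sec:system} these reduce to a system with the uniformly invertible matrix $\M$. The errors can then be absorbed, so $\Lambda=\OO(1)$ and Theorem~\ref{thm:main} follows. Section~\ref{sec:smooth} proves Theorem~\ref{thm:smooth} and is not needed for Theorem~\ref{thm:main}.

Apart from textbook analysis, the only result we quote is the explicit formula of \cite{G23}, an identity at fixed $\epsilon$ on which \cite{BGGM} also rests. Several ingredients that we prove are nevertheless due to others. The reduction to a differential equation with an integrating factor is the method of \cite{Rational}, and was used for the Lax operator in \cite{MW}. For $\epsilon=0$, the conditions at the non-real zeros appear in \cite[Section 3]{G24}. The $N+1$ conditions correspond to the rows of the leading-order matrices in \cite[Section 6]{BGGM}, where the phase identity in Lemma~\ref{lem:g} is also found. The invertibility of $\M$ goes back to \cite[Lemma 1.1]{DK}. What is new is the derivation of the conditions from a priori estimates.

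\section{The solution of Benjamin-Ono and a first-order equation}\label{sec:ode}

Since Theorem~\ref{thm:main} is local, we let $(t,x)$ range over a small closed disk $K\subset\{t>0\}\setminus\mathcal{C}$ centered at an arbitrary point. On $K$, the integer $J$ is constant and the $y_k$ are smooth. We use an auxiliary parameter $\nu$ with $0<\nu\le\epsilon\le1$. \emph{The constants implied by $\OO$ and $\lesssim$ depend only on $u_0$ and $K$.} Fix $Y\ge1$ such that $|q(y)|\ge|y|/2$ for all real $|y|\ge Y$ and all $(t,x)\in K$.

Write $\widehat b(\xi)=\int_\R b(y)\ee^{-\ii\xi y}\,\dd y$. Let $\Pi$ and $\Pi_-$ be the projections onto positive and negative frequencies, and let $L^2_\pm$ be their ranges in $L^2(\R)$. A function in $L^2_+$ extends holomorphically to $\C_+$, where it is the Poisson integral of its boundary values.

\begin{theorem}[Explicit formula, G\'erard \cite{G23}]\label{thm:formula}
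Let $u_0\in H^2(\R)$ be real-valued, and let $u\in C(\R,H^2(\R))$ solve \eqref{eq:BO}. For each $t\in\R$ and $z\in\C_+$ there is $\psi\in L^2_+$, with $\widehat\psi\in H^1(0,a)$ for all finite $a>0$, such that
\begin{equation}\label{eq:formula}
\ii\frac{\dd\widehat\psi}{\dd\xi}-(2t\epsilon\xi+z)\widehat\psi+2t\,\widehat{u_0\psi}=\widehat{u_0}\quad\text{for }\xi>0,\qquad\text{and}\qquad \Pi u(t,z;\epsilon)=\frac{\widehat\psi(0^+)}{2\pi\ii}.
\end{equation}
\end{theorem}

This is the resolvent formula of \cite{G23} written on the Fourier side, with $\epsilon$ restored by scaling as in \cite[Section 2]{G24}. We apply it with
\[
z:=x+2\ii t\epsilon\nu,\qquad w:=\Pi u(t,z;\epsilon),\qquad f:=-2t\psi .
\]
Because $\Pi u(t,\cdot\,;\epsilon)\in H^2(\R)$, we have $2\Re w\to u(t,x;\epsilon)$ as $\nu\to0$. It therefore suffices to estimate $w$ uniformly in $\nu$.

Multiply the equation in \eqref{eq:formula} by $\ee^{\ii y\xi}/(2\pi)$ and integrate over $\xi>0$. This gives
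\[
(y-z)\psi+w+2\ii t\epsilon\psi'+2t\Pi(u_0\psi)=\Pi u_0
\]
for $y\in\C_+$, and hence on $\R$ in the sense of distributions. Equivalently,
\begin{equation}\label{eq:ode}
qf+\rho=r,\qquad\text{where}\quad \rho:=2\ii t\epsilon(f'-\nu f),\quad r:=2t\bigl(w-\Pi u_0+\Pi_-(u_0f)\bigr).
\end{equation}
For the data \eqref{eq:rational} we have $\Pi_-(u_0f)=\sum_nc_nf(p_n)/(y-p_n)$, so
\begin{equation}\label{eq:qr}
q+r=y-x+2tw+2t\sum_{n=1}^N\frac{c_n(1+f(p_n))}{y-p_n}.
\end{equation}
Thus $r$ lies in the fixed finite-dimensional space spanned by $1$, the $(y-p_n)^{-1}$, and the $(y-p_n^*)^{-1}$, and $r(\infty)=2tw$. Equation \eqref{eq:ode} holds on $\C_+\setminus\{p_1,\dots,p_N\}$ and on $\R$, where it shows that $f$ is smooth. Define
\begin{equation}
\|b\|:=\|b\|_{L^\infty(\R)}+\|b'\|_{H^4(\R)},\qquad \Lambda:=1+\|r\|.
\end{equation}
This norm controls the supremum of $b$ and of its first four derivatives. The number $\Lambda$ is finite, but we have no uniform bound on it yet.

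The integrating factor $E(y):=\ee^{-\ii h(y)/\epsilon-\nu y}$, $y\in\R$, satisfies
\begin{equation}\label{eq:E}
2\ii t\epsilon E'=q_\nu E,\qquad 2\ii t\epsilon(Ef)'=Er,\qquad\text{where}\quad q_\nu:=q-2\ii t\epsilon\nu.
\end{equation}
Near $+\infty$, the function $Er$ is integrable and $Ef$ is square integrable. Hence $Ef\to0$ as $y\to+\infty$.

\begin{lemma}[A crude bound]\label{lem:crude}
We have $|f|\lesssim\Lambda/\epsilon$ on $\R\cup\C_+$.
\end{lemma}

\begin{proof}
By the Poisson representation it is enough to consider real $y$. Then \eqref{eq:E} gives
\[
f(y)=\frac{\ii}{2t\epsilon}\int_y^{\infty}\frac{E(s)}{E(y)}\,r(s)\,\dd s,\qquad\text{with}\quad\left|\frac{E(s)}{E(y)}\right|\le1 .
\]
The part of the integral with $|s|\le Y$ is $\OO(\Lambda)$. On the remaining one or two intervals, substitute $E=2\ii t\epsilon E'/q_\nu$ and integrate by parts. There $|r/q_\nu|\lesssim\Lambda$, and $|(r/q_\nu)'|\lesssim|r'|/|s|+|r|/s^2$ has integral $\OO(\Lambda)$. So these parts are $\OO(\Lambda)$ as well.
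\end{proof}

\section{The non-real critical points}\label{sec:complex}

The monic real polynomial $q(y)\prod_n(y-p_n)(y-p_n^*)$ has degree $2N+1$. Let $z_1,\dots,z_{N-J}$ be its roots in $\C_+$, listed with multiplicity. Then $g=g_+g_-$, where
\begin{equation}
g_-(y):=\frac{\prod_{m=1}^{N-J}(y-z_m)}{\prod_{n=1}^N(y-p_n)},\qquad g_+(y):=g_-(y^*)^*.
\end{equation}
For $(t,x)\in K$, the $z_m$ stay in a compact subset of $\C_+$, away from the other roots. By the argument principle, their symmetric functions, and hence $g_-$, depend smoothly on $(t,x)$.

\begin{lemma}[Properties of $g_-$]\label{lem:g}
On $\R$ we have $g_-=\sqrt g\,\ee^{-\ii\Phi}$, and $\Phi$ is smooth in $(t,x,y)$. The functions $g_-,yg_-,\dots,y^Jg_-$ and $y^{J+1}g_--y$ are $\OO(1)$ in the norm $\|\cdot\|$, and the last one has a limit $\beta$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Only the formula for the argument of $g_-$ needs proof. For $p\in\C_+$ and $y\in\R$,
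\begin{equation}\label{eq:Hlog}
\mathcal{H}\bigl[\ln|\cdot-\,p|^2\bigr](y)=\arg(y-p)+\frac\pi2,\qquad\arg(y-p)\in(-\pi,0).
\end{equation}
Indeed, both sides vanish at $y=\Re p$, and the derivative of the left-hand side is
$\frac1\pi\Re\int_\R(s^2-(y-p)^2)^{-1}\dd s=\Im\frac1{y-p}$.
Summing over the zeros and poles of $g_-$ gives $\mathcal{H}[\ln g]=\arg g_--J\pi/2$. By \eqref{eq:Phi}, $\arg g_-=-\Phi$.
\end{proof}

The next proposition says that $r$ nearly vanishes at the points $z_m$. It replaces the construction of contours in \cite{BGGM}.

\begin{proposition}[Approximate factorization]\label{prop:factor}
There is a monic polynomial $P$ of degree $J+1$ such that
\begin{equation}\label{eq:factor}
\|q+r-g_-P\|\lesssim\epsilon\Lambda.
\end{equation}
\end{proposition}

\begin{proof}
Fix a positively oriented circle $\Gamma\subset\C_+$ that surrounds all the $p_n$ and $z_m$ for all $(t,x)\in K$. Fix also a thin closed annulus around $\Gamma$, contained in $\C_+$ and avoiding these points. On the annulus $|q|\gtrsim1$, and $|r|\lesssim\Lambda$ by the equivalence of norms in finite dimension.

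Lemma~\ref{lem:crude} and Cauchy's estimate give $|\rho|\lesssim\Lambda$ on the annulus. Hence $f=(r-\rho)/q=\OO(\Lambda)$ there, which improves the crude bound by a factor $\epsilon$. A second use of Cauchy's estimate gives
\begin{equation}\label{eq:rho}
|\rho|\lesssim\epsilon\Lambda\quad\text{on }\Gamma.
\end{equation}

By \eqref{eq:qr}, the rational function $(q+r)/g_-$ has finite poles only at the $z_m$, and is asymptotic to $y^{J+1}$. Write it as $P+T$, with $P$ monic of degree $J+1$ and $T$ the sum of its principal parts. By \eqref{eq:ode},
\[
P+T=\Delta g_+(1+f)+\frac{\rho}{g_-}.
\]
Both $P$ and $\Delta g_+(1+f)$ are holomorphic in $\C_+$. Cauchy's formula therefore gives
\[
T(y)=\frac1{2\pi\ii}\oint_\Gamma\frac{\rho(\zeta)}{g_-(\zeta)}\,\frac{\dd\zeta}{y-\zeta},\qquad y\in\R.
\]
Now \eqref{eq:rho} yields $\|T\|_{H^5(\R)}\lesssim\epsilon\Lambda$. Since $g_-$ and its derivatives are bounded on $\R$, we get $\|g_-T\|\lesssim\epsilon\Lambda$, which is \eqref{eq:factor}.
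\end{proof}

\section{Stationary phase analysis at the real critical points}\label{sec:real}

Where $q<0$, the homogeneous solution $1/E$ of \eqref{eq:ode} oscillates with a large negative frequency, whereas $f$ has only positive frequencies. The stationary phase contributions to $f$ must therefore cancel there. This gives the remaining conditions on $r$.

\begin{proposition}[Conditions at the real critical points]\label{prop:real}
We have $r(y_0)=\OO(\epsilon\Lambda)$ and
\begin{equation}\label{eq:pairs}
\frac{r(y_{2j-1})}{|q'(y_{2j-1})|^{1/2}}=\ii\ee^{\ii\theta_j/\epsilon}\frac{r(y_{2j})}{|q'(y_{2j})|^{1/2}}+\OO(\epsilon\Lambda),\qquad j=1,\dots,J.
\end{equation}
\end{proposition}

We use the stationary phase formula in the following form \cite[Theorems 7.7.1 and 7.7.5]{Hor}. If $a$ is smooth and supported in a fixed compact interval, then, uniformly on $K$,
\begin{equation}\label{eq:sp}
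\int_\R a\,\ee^{-\ii h/\epsilon}\,\dd y=\sum_{k=0}^{2J}\sqrt{\frac{2\pi\epsilon}{|h''(y_k)|}}\;\ee^{-\ii(-1)^k\pi/4-\ii h(y_k)/\epsilon}a(y_k)+\OO\bigl(\epsilon^{3/2}\|a\|_{C^4}\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Fix $j\in\{0,\dots,J\}$ and put $y_{2J+1}:=-\infty$. As $K$ is small, there is a compact interval $I$ contained in $(y_{2j+1},y_{2j})$ for all $(t,x)\in K$. On $I$ we have $-h'\gtrsim1$. Let $\chi$ be a smooth function equal to $0$ to the left of $I$ and to $1$ to the right of $I$. By \eqref{eq:E},
\begin{equation}\label{eq:test}
\int_\R\chi Er\,\dd y=-2\ii t\epsilon\int_\R\chi'Ef\,\dd y.
\end{equation}

We first bound the right-hand side. The function $F:=f/(y+\ii)\in L^2_+$ has $\|F\|_{L^2}\lesssim\Lambda/\epsilon$ by Lemma~\ref{lem:crude}, and
\[
\int_\R\chi'Ef\,\dd y=\frac1{2\pi}\int_0^\infty\widehat F(\xi)S(\xi)\,\dd\xi,\qquad S(\xi):=\int_I(y+\ii)\chi'(y)\ee^{-\nu y}\ee^{\ii(\xi y-h(y)/\epsilon)}\,\dd y.
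\]
For $\xi\ge0$, the phase in $S$ has derivative $\xi-h'/\epsilon\gtrsim\xi+1/\epsilon$ on $I$, and its higher derivatives are $\OO(1/\epsilon)$. Two integrations by parts give $|S(\xi)|\lesssim(\xi+1/\epsilon)^{-2}$, so $\|S\|_{L^2(0,\infty)}\lesssim\epsilon^{3/2}$. Hence the right-hand side of \eqref{eq:test} is $\OO(\epsilon^{3/2}\Lambda)$.

On the left-hand side, split $\chi=\chi_1+\chi_2$ smoothly, with $\chi_1$ compactly supported and $\chi_2$ supported in $[Y,\infty)$. Two integrations by parts using \eqref{eq:E} give
\[
\int_\R\chi_2Er\,\dd y=(2\ii t\epsilon)^2\int_Y^\infty E\left(\frac1{q_\nu}\left(\frac{\chi_2r}{q_\nu}\right)'\right)'\dd y=\OO(\epsilon^2\Lambda),
\]
since the last integrand is $\OO(\Lambda y^{-2})$. To the other part apply \eqref{eq:sp} with $a=\chi_1\ee^{-\nu y}r$, noting that $\ee^{-\nu y_k}=1+\OO(\epsilon)$. After division by $\sqrt{4\pi t\epsilon}$, identity \eqref{eq:test} becomes
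\[
\sum_{k=0}^{2j}\ee^{-\ii(-1)^k\pi/4-\ii h(y_k)/\epsilon}\frac{r(y_k)}{|q'(y_k)|^{1/2}}=\OO(\epsilon\Lambda).
\]
The case $j=0$ is the first claim. Subtracting the relations for $j$ and $j-1$ gives \eqref{eq:pairs}.
\end{proof}

\section{Reduction to a $J\times J$ linear system}\label{sec:system}

This section completes the proof of Theorem~\ref{thm:main}. We write $\one:=(1,\dots,1)^\top\in\C^J$. When $J=0$, all vectors and matrices are empty and the terms containing them are zero.

\subsection{The matrix $\M$ and its inverse}
Factor $\Delta=\De\Do$, where $\De(y):=\prod_{j=0}^J(y-y_{2j})$ and $\Do(y):=\prod_{j=1}^J(y-y_{2j-1})$. By partial fractions, the polynomials of degree at most $J+1$ that vanish at $y_0$ are exactly
\begin{equation}\label{eq:P}
P(y)=\De(y)\left(v_0+\sum_{k=1}^J\frac{2tv_k}{y-y_{2k}}\right),\qquad v_0\in\C,\quad\mathbf v=(v_1,\dots,v_J)^\top\in\C^J.
\end{equation}

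\begin{lemma}\label{lem:M}
For $P$ as in \eqref{eq:P} and $j=1,\dots,J$,
\begin{equation}\label{eq:ell}
\frac{P(y_{2j-1})}{|\Delta'(y_{2j-1})|^{1/2}}-\ee^{\ii(\varphi_j+\theta_j/\epsilon)}\frac{P(y_{2j})}{|\Delta'(y_{2j})|^{1/2}}=\frac{\De(y_{2j-1})}{|\Delta'(y_{2j-1})|^{1/2}}\bigl(v_0-(\M\mathbf v)_j\bigr).
\end{equation}
Moreover, $\M$ is invertible and $\M^{-1}=\OO(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:branches}, $y_i-y_k=-2t(\uB_i-\uB_k)$. Hence
\[
P(y_{2j-1})=\De(y_{2j-1})\left(v_0-\sum_{k=1}^J\frac{v_k}{\uB_{2j-1}-\uB_{2k}}\right),\qquad P(y_{2j})=2t\De'(y_{2j})v_j,
\]
and \eqref{eq:ell} reduces to the identity
\[
|\gamma_j|=2t\,\frac{\De'(y_{2j})}{\De(y_{2j-1})}\left|\frac{\Delta'(y_{2j-1})}{\Delta'(y_{2j})}\right|^{1/2}.
\]
The right-hand side is positive, because $\De'(y_{2j})$ and $\De(y_{2j-1})$ both have the sign $(-1)^j$. Since $\Delta'(y_k)$ has the sign $(-1)^k$, its square is
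\[
-4t^2\,\frac{\De'(y_{2j})\Do'(y_{2j-1})}{\De(y_{2j-1})\Do(y_{2j})},
\]
which equals \eqref{eq:gamma}. This proves \eqref{eq:ell}.

The computation is unchanged if the angles $\varphi_j+\theta_j/\epsilon$ in \eqref{eq:M} and \eqref{eq:ell} are replaced by arbitrary real numbers. For any such angles, suppose $\M\mathbf v=0$, and take $v_0=0$, so that $\deg P\le J$. By \eqref{eq:ell},
\[
m_j:=\frac{|P(y_{2j})|^2}{\Delta'(y_{2j})}=-\frac{|P(y_{2j-1})|^2}{\Delta'(y_{2j-1})}\ge0.
\]
The rational function $P(y)P(y^*)^*/((y-y_0)\Delta(y))$ is regular at $y_0$ and decays at least like $y^{-2}$. Its residues therefore sum to zero:
\[
\sum_{j=1}^Jm_j\left(\frac1{y_0-y_{2j-1}}-\frac1{y_0-y_{2j}}\right)=0.
\]
Each bracket is positive, so every $m_j$ vanishes and $\mathbf v=0$. Thus $\M$ is invertible for all $(t,x)\in K$ and all angles. The inverse is bounded because $K\times(\R/2\pi\mathbb{Z})^J$ is compact.
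\end{proof}

\subsection{Absorbing the errors}

\begin{proposition}\label{prop:value}
For $\epsilon$ sufficiently small, uniformly on $K$,
\begin{equation}\label{eq:value}
u(t,x;\epsilon)=\bar u+2\Re\bigl(\one^\top\M^{-1}\one\bigr)+\OO(\epsilon),\qquad\text{where}\quad\bar u=\sum_{k=0}^{2J}(-1)^k\uB_k.
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ be given by Proposition~\ref{prop:factor}. Since $q(y_k)=0$ and $q'(y_k)=g(y_k)\Delta'(y_k)$, estimate \eqref{eq:factor} and Lemma~\ref{lem:g} give
\begin{equation}\label{eq:rP}
\frac{r(y_k)}{|q'(y_k)|^{1/2}}=\ee^{-\ii\Phi(y_k)}\frac{P(y_k)}{|\Delta'(y_k)|^{1/2}}+\OO(\epsilon\Lambda),\qquad k=0,\dots,2J.
\end{equation}
By Proposition~\ref{prop:real}, $P(y_0)=\OO(\epsilon\Lambda)$. Subtracting this constant from $P$ preserves \eqref{eq:factor} and \eqref{eq:rP}, so we may assume that $P$ has the form \eqref{eq:P} with $v_0=1$. By \eqref{eq:pairs}, \eqref{eq:rP}, and the definition of $\varphi_j$, the left-hand side of \eqref{eq:ell} is $\OO(\epsilon\Lambda)$. Lemma~\ref{lem:M} then gives
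\begin{equation}\label{eq:v}
\mathbf v=\M^{-1}\one+\OO(\epsilon\Lambda).
\end{equation}
By Lemma~\ref{lem:g}, $\|g_-P-q\|\lesssim1+|\mathbf v|\lesssim1+\epsilon\Lambda$. Together with \eqref{eq:factor}, this shows that $\Lambda\lesssim1+\epsilon\Lambda$. As $\Lambda$ is finite, we conclude that $\Lambda=\OO(1)$ for all $\epsilon$ below a threshold depending only on $u_0$ and $K$.

Now let $y\to\infty$ in \eqref{eq:factor} and in the identity $q=|g_-|^2\Delta$. Since $q=y-x+o(1)$ and $y^{J+1}g_-=y+\beta+o(1)$, the constant terms give
\[
2tw=x+\beta-\sum_{j=0}^Jy_{2j}+2t\,\one^\top\mathbf v+\OO(\epsilon),\qquad 2\Re\beta=\sum_{k=0}^{2J}y_k-x.
\]
Therefore
\[
2\Re w=\sum_{k=0}^{2J}(-1)^k\frac{x-y_k}{2t}+2\Re\bigl(\one^\top\mathbf v\bigr)+\OO(\epsilon).
\]
Insert \eqref{eq:v} and let $\nu\to0$.
\end{proof}

\subsection{A differential identity and the profile $\uZD$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
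For $J=0$, \eqref{eq:value} is already \eqref{eq:main}. Let $J\ge1$. Differentiating $\theta_j=\frac1{2t}\int_{y_{2j}}^{y_{2j-1}}q\,\dd y$ gives $\partial_x\theta_j=\uB_{2j-1}-\uB_{2j}=:\kappa_j$. Put $\mathbf U_{\mathrm o}:=\operatorname{diag}(\uB_{2j-1})_{j=1}^J$ and $\mathbf U_{\mathrm e}:=\operatorname{diag}(\uB_{2j})_{j=1}^J$. The functions $\gamma_j$ and $\uB_k$ are smooth and independent of $\epsilon$, so \eqref{eq:M} gives
\[
\epsilon\,\partial_x\M=\ii\operatorname{diag}\bigl(\kappa_j\gamma_j\ee^{\ii\theta_j/\epsilon}\bigr)+\OO(\epsilon)=\ii\bigl(\mathbf U_{\mathrm o}\M-\M\mathbf U_{\mathrm e}-\one\one^\top\bigr)+\OO(\epsilon).
\]
Multiplying by $\M^{-1}=\OO(1)$ and taking the trace, we obtain
\[
\epsilon\,\partial_x\log\det\M=\ii\sum_{j=1}^J\kappa_j-\ii\,\one^\top\M^{-1}\one+\OO(\epsilon).
\]
Hence $\uZD=\uB_0-\sum_j\kappa_j+2\Re(\one^\top\M^{-1}\one)+\OO(\epsilon)$ by \eqref{eq:uZD}. Since $\uB_0-\sum_j\kappa_j=\bar u$, comparison with \eqref{eq:value} proves the theorem.
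\end{proof}

\begin{remark}[Uniformity down to $t=0$]\label{rem:t0}
For short times, \eqref{eq:main} follows from the classical energy estimate. The dispersive term is skew-adjoint and commutes with $\partial_x$, so $\frac{\dd}{\dd t}\|u\|_{H^3}\le C\|u\|_{H^3}^2$ with $C$ independent of $\epsilon\ge0$. Thus, on an interval $[0,t_0]$ independent of $\epsilon$, we have $J=0$ and both $u$ and $\uB_0$ are bounded in $H^3$. Their difference $d$ solves $d_t+((u+\uB_0)d)_x=\epsilon\partial_x|D_x|u$ with $d(0)=0$, so $\frac{\dd}{\dd t}\|d\|_{H^1}\le C(\|d\|_{H^1}+\epsilon)$. By Gronwall's inequality, \eqref{eq:main} holds uniformly on $[0,t_0]\times\R$.
\end{remark}

\section{Smooth initial data}\label{sec:smooth}

We now prove Theorem~\ref{thm:smooth}, so let $u_0\in H^\infty$ be real-valued. Equation \eqref{eq:ode} still holds on $\R$. Outside Section~\ref{sec:complex}, rationality served only to show that $r-2tw\in H^\infty$. We must therefore prove this fact, Lemma~\ref{lem:g}, and Proposition~\ref{prop:factor}. The tools are classical: the smoothing property of Hankel operators and Wiener-Hopf factorization.

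\begin{lemma}[Hankel operators]\label{lem:hankel}
If $b\in H^\infty$, $F\in L^2_+$, and $s\ge0$, then
\[
\|\Pi_-(bF)\|_{H^s}\le C_s\|b\|_{H^{s+2}}\|F\|_{H^{-1}}.
\]
\end{lemma}

\begin{proof}
For $\xi<0\le\eta$ we have $|\xi-\eta|=|\xi|+\eta$. Hence, for $\xi<0$,
\[
(1+|\xi|)^{s+1}|\widehat{bF}(\xi)|\le\int_0^\infty(1+|\xi-\eta|)^{s+2}|\widehat b(\xi-\eta)|\frac{|\widehat F(\eta)|}{1+\eta}\,\dd\eta\le C_s\|b\|_{H^{s+2}}\|F\|_{H^{-1}}.
\]
The claim follows because $(1+|\xi|)^{-1}\in L^2$.
\end{proof}

In particular $\Pi_-(u_0f)\in H^\infty$, so $r-2tw\in H^\infty$ and $\Lambda<\infty$. Lemma~\ref{lem:crude} and Proposition~\ref{prop:real} now hold with the same proofs.

\subsection{Construction of $g_-$}
Let $\mathcal A$ be the space of $b\in H^\infty$ such that $yb\in\C+H^\infty$. It is an ideal in the algebra $\C+H^\infty$. So if $b\in\mathcal A$, then $\ee^b-1\in\mathcal A$, and also $\ln(1+b)\in\mathcal A$ when $1+b>0$. By the jump formula, $b\in H^\infty$ lies in $\mathcal A$ exactly when the derivative of $\widehat b$ on $\R\setminus\{0\}$ agrees with the Fourier transform of a function in $H^\infty$. Hence $\Pi_-$ maps $\mathcal A$ to itself.

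The function $G:=(1+y^2)^Jg$ is positive and smooth in $(t,x,y)$. For large $|y|$ we have $G-1=R_1+u_0R_2$, with $R_1$ and $R_2$ rational and $\OO(1/y)$. Thus $G-1\in\mathcal A$. Set
\[
G_-:=\exp(\Pi_-\ln G),\qquad G_+:=\exp(\Pi\ln G)=G_-^*,\qquad g_-:=\frac{G_-}{(y-\ii)^J}.
\]
(The function $\Pi_-\ln G$ is used in \cite[Section 6]{BGGM} to express $\Phi$.) Then $G=G_+G_-$, the factor $G_+$ is bounded and holomorphic in $\C_+$, and $G_-^{\pm1}-1\in\mathcal A\cap L^2_-$. Each of these elements of $\mathcal A$ depends smoothly on $(t,x)\in K$.

Clearly $|g_-|^2=g$. The Plemelj formula gives $\Im\Pi_-\ln G=\mathcal H[\ln G]$, so \eqref{eq:Hlog} with $p=\ii$ yields
\[
\arg g_-=\mathcal H[\ln G]-J\arg(y-\ii)=\mathcal H[\ln g]+J\frac\pi2=-\Phi .
\]
The other assertions of Lemma~\ref{lem:g} follow from $G_--1\in\mathcal A$.

\subsection{Approximate factorization}
The following bound takes the place of \eqref{eq:rho}.

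\begin{lemma}\label{lem:rho}
Uniformly for $b$ in a bounded subset of $H^\infty$, we have $\|\Pi_-(b\rho)\|_{H^5}\lesssim\epsilon\Lambda$.
\end{lemma}

\begin{proof}
Since $b\rho=2\ii t\epsilon\bigl((bf)'-(b'+\nu b)f\bigr)$, it suffices to show that $\|\Pi_-(bf)\|_{H^6}\lesssim\Lambda$ for $b$ in any bounded subset of $H^\infty$.

Let $\omega:=\Delta/(y+\ii)^{2J+1}$. Then $\omega f\in L^2_+$, and $\omega/q=(y-\ii)^J/((y+\ii)^{J+1}G)$ is bounded in $H^\infty$. By \eqref{eq:ode},
\[
\omega f=\frac\omega q\bigl(r-2\ii t(\epsilon f)'+2\ii t\nu\,\epsilon f\bigr).
\]
Both $r$ and $\epsilon f$ are $\OO(\Lambda)$ in $L^\infty$, by Lemma~\ref{lem:crude}. Hence $\|\omega f\|_{H^{-1}}\lesssim\Lambda$.

Let $b_0$ be the linear combination of $(y+\ii)^{-1},\dots,(y+\ii)^{-2J-1}$ that agrees with $b$ at $y_0,\dots,y_{2J}$. These are the zeros of $\omega$, they are simple, and $\omega(\infty)=1$. So $b_1:=(b-b_0)/\omega$ is bounded in $H^\infty$. Since $b_0f\in L^2_+$, we have $\Pi_-(bf)=\Pi_-(b_1\,\omega f)$, and Lemma~\ref{lem:hankel} gives the required bound.
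\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Only Proposition~\ref{prop:factor} remains to be proved. Let $b:=1/G_--1\in\mathcal A\cap L^2_-$. We have $yb\in\C+L^2_-$ and, by \eqref{eq:ode}, $q+r=y-x+2tw+2t\Pi_-(u_0+u_0f)$. Hence $(q+r)/G_-=y+c+a$ for some $c\in\C$ and $a\in L^2_-$. Using \eqref{eq:ode} again,
\[
y+c+a=\frac{\Delta G_+(1+f)}{(1+y^2)^J}+\rho+b\rho .
\]
Let $T\in L^2_-$ be the principal part at $y=\ii$ of the first term on the right. After $T$ is subtracted, that term is holomorphic in $\C_+$ with at most linear growth, so it lies in $(y+\ii)^2L^2_+$. Its Fourier transform is then supported in $[0,\infty)$, as are those of $\rho$ and $y+c$. Comparing Fourier transforms on $\xi<0$ gives $a=T+\Pi_-(b\rho)$.

Now $P:=(y-\ii)^J(y+c+T)$ is a monic polynomial of degree $J+1$, and
\[
q+r-g_-P=G_-\,\Pi_-(b\rho).
\]
Lemma~\ref{lem:rho} yields \eqref{eq:factor}, and Section~\ref{sec:system} applies without change.
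\end{proof}

\end{document}
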